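\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}

\title[Symmetry classification of quad equations]{Generalized Symmetries and the Classification of Multi-Affine Quad Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an integrability test for multi-affine equations on the square lattice which does not depend on the order of their generalized symmetries. We apply it to the whole sixteen-coefficient class. An irreducible equation with symmetries reaching in the four lattice directions, autonomous or not, is either an Adler--Bobenko--Suris polynomial of type Q with matching edge biquadratics, or belongs to one of 29 explicit families. Two equations of the list appear to be new. For one of them we construct third order symmetries along both axes.
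\end{abstract}

\maketitle

\section{Introduction}

The lattice potential Korteweg--de Vries (lpKdV) equation belongs to the class of partial difference equations
\begin{equation}\label{Q}
Q(u,x,y,w)=0,\qquad (u,x,y,w)\doteq(u_{n,m},u_{n+1,m},u_{n,m+1},u_{n+1,m+1}),
\end{equation}
where $Q$ is an irreducible complex polynomial of degree one in each variable. Levi and Petrera \cite{LP} computed its symmetries as a step towards an integrability test for such equations. The final purpose of such a test is to say which equations (\ref{Q}) can have generalized symmetries.

Integrability conditions were later obtained by Levi and Yamilov \cite{LY} and extended in refs. \cite{GGH,MWX,MX}. Garifullin and Yamilov \cite{GY} used them to classify a twelve-parameter subclass with symmetries of the lowest order. The equations compatible with a given list of second order symmetries were found in ref. \cite{GGY}. Other lists come from 3D consistency \cite{ABS,ABS2,Boll} and from searches based on factorization \cite{HV}.

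The symmetry conditions have to be solved for one order at a time. However, some equations have no symmetry below order two \cite{Adler,MX,SHL}, and the series of ref. \cite{GY2} has hierarchies which start at arbitrarily high order. To our knowledge the full class (\ref{Q}) has not been classified even for symmetries of order one.

Here we treat the full class and all orders at once. A symmetry of any order forces the map which transports two rows along the lattice to depend on a bounded number of parameters. Hence every movable singularity must cancel in the next row. This is a form of the singularity confinement of Grammaticos, Ramani and Papageorgiou \cite{GRP}, obtained as a consequence of the symmetry, and it is restrictive enough to be solved by hand.

In Section \ref{S2} we describe the geometry of a single square, and in Section \ref{S3} we prove the test (Theorem \ref{test}). Section \ref{S4} contains the main result, the classification (Theorem \ref{main}). In Section \ref{S5} we identify the equations found and construct symmetries for the new ones. Section \ref{S6} states what is left open.

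\section{Multi-affine equations on a square}\label{S2}

We use the biquadratic curves of Adler, Bobenko and Suris (ABS) \cite{ABS,ABS2}. All variables range over $\PP^1$ and degrees are projective, so a form which does not contain $u$ has the factor $u=\infty$. M\"obius maps are often written without brackets.

Take a pair of variables, say $(u,x)$, and write $Q$ as a bilinear form in the opposite pair. The four coefficients span the {\it linear system} of $(u,x)$. Its dimension, the {\it rank}, is at least 2 and is the same for the opposite pair. Their common zeros are the {\it base points} of $(u,x)$. Two base points of a pair differ in both coordinates. A value is {\it special} for a variable if substituting it makes $Q$ reducible, that is, if it is the coordinate of a base point of some pair containing that variable.

The determinant $Q_yQ_w-QQ_{yw}$ defines the {\it curve} of $(u,x)$, of bidegree $(2,2)$. The four edges give the bottom, top, left and right curves. We call a component $u=a$ or $x=a$ a {\it line}, and any other component {\it curved}. The line $u=a$ occurs exactly when $Q|_{u=a}$ has a factor in $y$ alone or in $w$ alone.

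In rank 2 the linear system is a pencil. In suitable coordinates it is spanned by $1,ux$ (two base points, two reducible members) or by $1,u+x$ (one of each). Eq. (\ref{Q}) is then a projective correspondence between two pencils. The curve of either pair consists of the members which correspond to reducible members of the other pencil.

The next lemma is a form of the classification of single equations in refs. \cite{ABS2,Boll}.

\begin{lemma}\label{shapes}
After independent M\"obius changes and a permutation of the variables, eq. (\ref{Q}) has one of the following shapes:
\begin{enumerate}
\item[I.] there are no base points;
\item[II.] $s_1A+s_2B+C=0$, with $A,B,C$ bilinear in $(s_3,s_4)$ and $A,B$ irreducible;
\item[III.] $s_1=s_2s_3s_4+s_2+s_3+s_4$, \ $s_1=s_2s_3+s_2s_4+s_3s_4$, \ or $s_1=s_2(s_3+s_4)+s_3$;
\item[IV.] $s_1=s_2s_3s_4+s_2+s_3$;
\item[V.] $s_1s_2+s_3s_4=1$;
\item[VI.] $s_1s_2+s_3+s_4=0$;
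\item[VII.] $s_1+s_2+s_3+s_4=0$;
\item[VIII.] $s_1s_2s_3s_4=1$.
\end{enumerate}
In shape II only $(s_1,s_2)$ and $(s_3,s_4)$ can have base points.
\end{lemma}

\begin{proof}
Placing a base point at $s_1=s_2=\infty$ gives $Q=s_1A+s_2B+C$. A base point of $(s_1,s_3)$ makes $A$ or $B$ vanish on a line, which proves the last claim.

If $A$ is reducible we can make it constant. Then $s_1=R(s_2,s_3,s_4)$ with $R$ a polynomial, which we simplify by affine changes. If $R$ is cubic, it becomes $s_2s_3s_4$ plus three, two, one or no linear terms. This gives III, IV, V or VIII. Otherwise three quadratic terms give III, two give III or VI, one gives VI and none gives VII.
\end{proof}

Shape I is the type Q of ABS. By \cite[Theorem 3]{ABS2}, every such polynomial becomes one of their Q1--Q4 after independent M\"obius changes of its variables.

\section{The integrability test}\label{S3}

\subsection{Symmetries and transfer maps}

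Fix a complex solution of eq. (\ref{Q}) on which no first derivative of $Q$ vanishes. The values on any one row and any one column are free coordinates on the nearby solutions. A {\it local function} is a meromorphic germ in finitely many of them.

A {\it generalized symmetry} is a family of local functions $K_{n,m}$, each depending only on values within a fixed distance of $(n,m)$, such that
\begin{equation}\label{lin}
Q_uK_{n,m}+Q_xK_{n+1,m}+Q_yK_{n,m+1}+Q_wK_{n+1,m+1}=0 .
\end{equation}
The dependence on $n,m$ is arbitrary. The symmetry defines a derivation $\mathcal D$ by $\mathcal Du_{n,m}=K_{n,m}$.

Let $\FF_j$ be the field of local functions of the rows $m\le j$. We say that $K$ {\it reaches upwards} if, for some $N\ge1$, we have $K_{n,m}\in\FF_{m+N}$ at all sites and $K_{n,m}\notin\FF_{m+N-1}$ at two vertically adjacent sites. For a rational symmetry one site is enough, since we may add a multiple of a translate. The other three directions are defined in the same way.

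Put $u_j\doteq u_{j,0}$, $v_j\doteq u_{j,1}$ and $z_j\doteq u_{j,2}$. Then $v_n$ and $z_n$ are rational functions of $(v_0,z_0)$ with coefficients in $\CC(u_0,\dots,u_n)$. Write each in lowest terms, with one coefficient equal to 1. Let $k_n$ be the field generated by their coefficients.

\begin{lemma}\label{bounded}
If a symmetry reaches upwards, the transcendence degree of $k_n$ over $\CC$ is bounded independently of $n$.
\end{lemma}

\begin{proof}
Translate so that the two sites lie in the rows $1-N$ and $2-N$. Put $p_n\doteq K_{n,1-N}$. Put $q_n\doteq K_{n,2-N}$ if $N\ge2$, and $q_n\doteq\mathcal Dp_n$ if $N=1$.

On the squares below row 0 the coefficients of eq. (\ref{lin}) lie in $\FF_0$. Iterating it we get
\begin{equation}\label{tri}
p_n=\alpha_1p_0+\alpha_2,\qquad q_n=\alpha_3q_0+\alpha_4p_0^2+\alpha_5p_0+\alpha_6,
\end{equation}
with $\alpha_i\in\FF_0$ depending on $n$ and $\alpha_1\alpha_3\ne0$. For $N=1$ the second relation is the derivative of the first, because $\mathcal D\FF_0\subset\FF_0+\FF_0\,p_0$.

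Now $p_n,q_n$ are functions of $v_n,z_n$ and of at most $d$ values in the rows $m\le0$, with $d$ independent of $n$. Their Jacobian with respect to $(v_n,z_n)$ is triangular. It is nonzero for one $n$ by assumption, and so for all $n$ by eq. (\ref{tri}).

Let $\partial$ be a vector field in the free coordinates of the rows $m\le 0$, with coefficients in $\FF_0$, so that $\partial v_0=\partial z_0=0$. Suppose that it annihilates the six $\alpha_i$ and the $2d$ values attached to the sites $0$ and $n$. Then $\partial p_n=\partial q_n=0$, and hence $\partial v_n=\partial z_n=0$. So $\partial$ annihilates $k_n$, whose transcendence degree is therefore at most $2d+6$.
\end{proof}

\subsection{Movable rows}

Let $\Omega$ be the algebraic closure of $\CC(u_j:j\in\mathbb Z)$. An element of $\Omega$ {\it depends} on $u_i$ if it is not algebraic over the other $u_j$. From now on a {\it row} is a sequence $v_j\in\PP^1(\Omega)$ with $Q(u_j,u_{j+1},v_j,v_{j+1})=0$ for all $j$. The rows form a projective line over $\Omega$, and each $v_j$ is a coordinate on it. A row is {\it movable} if some $v_j$ depends on a $u_i$ with $i\ne j$.

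The {\it factor} $M_j$ is the M\"obius map $z_j\mapsto z_{j+1}$ defined by $Q(v_j,v_{j+1},z_j,z_{j+1})=0$. It is a rational function on the line of rows. To evaluate a factor, or a product of factors, at a given row, we first remove from its matrix the common power of a local parameter $\ep$. We call it {\it regular} if the result is invertible. Otherwise it is {\it singular}, and has a kernel and an image in $\PP^1(\Omega)$.

If $(v_j,v_{j+1})$ is off the bottom curve, $M_j$ is regular. If it is on the curve and is not a base point, $M_j$ is singular and
$$Q(v_j,v_{j+1},y,w)\propto(y-\ker M_j)(w-\operatorname{im}M_j).$$

\begin{theorem}\label{test}
Suppose that a symmetry reaches upwards. Take a movable row with finitely many singular factors. Then the product of the $M_j$ over an interval containing them is regular at that row.
\end{theorem}

\begin{proof}
Suppose not, and assume first that $v_l$ depends on some $u_i$ with $i>l$. Take $i$ maximal. For $j\le l$, $v_j$ is a M\"obius image of $v_l$ over $\CC(u_j,\dots,u_l)$. So $u_i$ is also the last variable on which $v_j$ depends.

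Extend $u_j\mapsto u_{j+1}$ to an automorphism $T$ of $\Omega$. Then $j\mapsto T^kv_{j-k}$ is a row whose singular factors are shifted by $k$. Its entry at the site 0 is $t_k\doteq T^kv_{-k}$. For $k\ge -l$ the last variable of $t_k$ is $u_{i+k}$, so these $t_k$ are algebraically independent.

Write $M_{n-1}\cdots M_0$ as a matrix of coprime polynomials in $v_0$ over $k_n$. Its determinant vanishes at $t_k$ for all but a bounded number of $k\in[0,n]$. These $t_k$ are algebraic over $k_n$, which contradicts Lemma \ref{bounded}. If $i<l$ we argue in the same way with the coordinate $v_n$, a M\"obius image of $v_0$ over $k_n$.
\end{proof}

\subsection{Working rules}

We assume until the end of Section \ref{S4} that symmetries reach in all four directions. Thus every statement can be transformed by the symmetries of the square. We write $*$ for a non-constant entry of a row.

\smallskip
{\bf (R1)} Let $v_k$ depend on some $u_i$ with $i<k$ and on none with $i>k$. Then the row is movable and $M_j$ is regular for all $j\ge k$. Indeed, $(u_k,v_k)$ is off the left curve, so $v_{k+1}$ depends on $u_{k+1}$ as well as on $u_i$. Hence $v_k,v_{k+1}$ are algebraically independent, and we continue by induction.

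In particular, if $v_k$ is a constant which is not special for $y$, then $v_{k+1}$ depends on $u_k$ and on $u_{k+1}$, and no factor after $M_k$ is singular. This rule and its mirror image show that every row tested below satisfies the hypotheses of Theorem \ref{test}.

\smallskip
{\bf (R2)} If a regular product contains singular factors, two consecutive ones must {\it cancel}: the regular factors between them carry the image of the first to the kernel of the second. Also, the kernel of the last singular factor is the image of the product of the preceding factors. When $v_k$ is constant, the product of the $M_j$ with $j<k$ does not involve $u_{k+1}$, and neither does its image.

\smallskip
{\bf (R3)} If all factors are affine maps and their product is regular, the product of their multipliers has order zero in $\ep$.

\smallskip
{\bf (R4)} Suppose that substituting one value $a$ for $u$, $w$, $x$, $y$ in turn gives $Q$ the factors $x-\tau_uy$, $x-\tau_wy$, $u-\sigma_xw$, $u-\sigma_yw$, where the $\sigma$'s and $\tau$'s are M\"obius maps. Then
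$$\tau_w\sigma_x=\sigma_y\tau_u.$$
Indeed, the row with $v_0=a$ has $v_{-1}=\tau_w^{-1}u_0$ and $v_1=\sigma_y^{-1}u_0$. Its singular factors are $M_{-1}$, with image $\sigma_x^{-1}v_{-1}$, and $M_0$, with kernel $\tau_u^{-1}v_1$.

\begin{lemma}\label{curved}
If two opposite edges have rank at least 3, their curves have the same curved components. If the rank is 2, every curved component of either curve is a member of both pencils.
\end{lemma}

\begin{proof}
Let $\Phi$ be a curved component of the bottom curve which is not in the top curve. Suppose that $Q(u_0,u_1,\cdot,\cdot)$ has a non-constant zero $(v_0,v_1)$ on $\Phi$. There the equation defines $u_1$ as a M\"obius function of $u_0$. Since $v_0,v_1$ are algebraic over each other, $v_1$ depends on $u_0$ and $v_0$ depends on $u_1$. By (R1), $M_0$ is the only singular factor, which is impossible.

So all zeros are constant, and the top linear system has a one-dimensional restriction to $\Phi$. Up to a factor, at most one bilinear form vanishes on $\Phi$. Hence the rank is 2 and $\Phi$ is a member of the top pencil. Finally, in rank 2 the curved components of each curve belong to its own pencil.
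\end{proof}

\section{The classification}\label{S4}

We shall obtain three groups of equations. Their parameters are restricted only by the conditions shown and by irreducibility.

{\it Linearizable equations and equations with first integrals:}
\begin{gather}
au+bx+cy+w=d,\tag{A1}\\
u^{\pm1}x^{\pm1}y^{\pm1}w=c\quad\text{(independent signs)},\tag{A2}\\
y(u+b)(w+a)=c\,u(x+b)(y+a),\tag{A3}\\
f(y,w)=\gamma(f(u,x)),\tag{A4}\\
(\chi(y)-u)(\chi(w)-x)=G(u,x),\tag{A5}\\
yw+\frac{(u-a)(x-a)}{(au-1)(ax-1)}=1,\tag{A6}\\
uw\pm xy=1,\tag{A7}\\
\frac{uw}{w-1}+\frac{xy}{y-1}=c,\tag{A8}\\
(1-a/u)(1-b/w)=(1-x/b)(1-y/a).\tag{A9}
\end{gather}
In (A4), $f$ is a ratio of bilinear forms and $\gamma$ is a M\"obius map. In (A5), $G=\lambda ux+\mu(u+x)+\nu$, and the M\"obius map $\chi$, acting on both variables, sends the curve $G=0$ to the curve $G=\lambda\nu-\mu^2$.

{\it Equations of KdV and sine-Gordon type:}
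\begin{gather}
(u-w+a)(x-y+b)=1,\tag{B1}\\
(u-cw)(x-cy)=1,\tag{B2}\\
(u-cw)(cx-y)+u+y+c(x+w)=1,\tag{B3}\\
a(ux+yw)+b(uy+xw)=1,\tag{B4}\\
a\,ux+b\,yw+c\,uy+d\,xw+e(uw+xy)=0,\tag{B5}\\
uxyw+a(uw\pm xy)+1=0,\tag{B6}\\
u(xy-1)=c\,w(xy-c^2),\qquad c^8=1,\tag{B7}\\
(y-cu-a)(w-cx-b)=c(a-b)(x-u)+d,\qquad (c-1)d=0,\tag{B8}\\
ux+yw+xy-uw=1,\tag{B9}\\
u+cw=1/x+c/y,\tag{B10}\\
w(x-1)=c\,u(y-1),\tag{B11}\\
(1-a/u)(1-y/a)=(1-x/b)(1-b/w),\tag{B12}\\
u^{\rho}\,w\Big(\frac{x-c}{x-1}\Big)^{\theta}\,\frac{y-c}{y-1}=\kappa .\tag{B13}
\end{gather}
In (B13), $\rho,\theta=\pm1$. If $\rho=\theta$ then $\kappa=c^{1+\rho}$. Otherwise $\kappa=c^3$ and $c^4=1$.

{\it Equations of Tzitzeica and Bogoyavlensky type:}
\begin{gather}
\frac{c}{uw}+\frac{1-c}{(x-1)(y-1)}=1,\tag{C1}\\
uw(x+cy)+1=0,\qquad c^3=1,\tag{C2}\\
uwx(y-1)+x=1,\tag{C3}\\
\frac{x}{1-u}+\frac{y}{1-w}=1,\tag{C4}\\
\ph\psi(w)\,\big(\ph(x)+\psi(y)-u\big)=\ph(x)\,\psi(y),\tag{C5}\\
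1+y+w(x+y)+uyw(1+x)=0,\tag{C6}\\
1+uxyw+w(1+x)(1+y)=0.\tag{C7}
\end{gather}
In (C5), $\ph,\psi$ are commuting M\"obius maps with $\ph^2=\psi^2={\rm id}$ and $\ph\psi(\infty)=0$.

\begin{theorem}\label{main}
Suppose that in each of the four lattice directions some generalized symmetry of eq. (\ref{Q}) reaches, with any order. Then one of the following holds.
\begin{enumerate}
\item $Q$ is one of Q1--Q4 up to independent M\"obius changes of its variables, and its biquadratics on opposite edges are proportional.
\item One M\"obius transformation, the same at all sites, and a symmetry of the square bring the equation to one of the forms (A1)--(C7).
\end{enumerate}
\end{theorem}

The proof goes through the shapes of Lemma \ref{shapes}. The letters $U,X,Y,W$ denote M\"obius functions of $u,x,y,w$ respectively. {\it Transposition} is the exchange of $x$ and $y$.

\subsection{Shapes I and III}

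In shape I there are no lines and all ranks are at least 3. Lemma \ref{curved} gives alternative (1).

In the first two forms of shape III, every pair containing $s_1$ has a component of bidegree $(1,2)$. For $(s_1,s_2)$ it is $1+s_1s_2=s_2^2$ or $s_1+s_2^2=0$. The curved part of the opposite curve has bidegree $(1,1)$. In the third form all ranks are 3, the pairs containing $s_2$ have only lines, and the opposite pairs have a curved component. Lemma \ref{curved} excludes all three forms.

\subsection{Shape II}

\subsubsection{The pair $(s_1,s_2)$ is a diagonal}

No edge has a base point. Let $u=a$ be a line of the bottom curve. Then $Q|_{u=a}$ has a factor $x-\tau y$, so in the row with $v_0=a$ the kernel of $M_0$ is $\tau^{-1}v_1$. By (R1) and (R2), $a$ must be special for $y$. Thus all four variables have the same special values, and (R4) applies to them. Each diagonal has two base points, or each has one.

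\smallskip
{\it Two base points.} With the special values $0,\infty$ the equation is $uw^\rho=\gamma(xy^\theta)$, where $\rho,\theta=\pm1$. The numbers $p_i\doteq\gamma(i)$ and $q_i\doteq\gamma^{-1}(i)$, $i=0,\infty$, are finite and nonzero, and $p_0/p_\infty=q_0/q_\infty$. If $\rho=\theta=-1$ we have (B5). If $\rho=\theta=1$, rule (R4) gives $q_0^2=p_0^2$, and a scaling gives (B6). In the mixed case we may take $\rho=-1$. Then (R4) gives $p_0^2=q_\infty/q_0$ and $p_\infty^2=q_0/q_\infty$. Scaling to $q_\infty=1$ we get (B7) with $c=p_\infty$.

\smallskip
{\it One base point.} With the special value $\infty$ we have $Q=(1,u,w)\,\mathbb A\,(1,x,y)^T$, and all four quadratic terms are present.

Let the $2\times2$ block of these terms be invertible. Then
$$Q=a_1UX+a_2YW+a_3UY+a_4XW-1,$$
where $U,X,Y,W$ are translates of the variables. The bottom and top curved components are $UX=\kappa a_2$ and $YW=\kappa a_1$, with the same $\kappa\neq0$. The left and right ones are analogous. By Lemma \ref{curved} the translations coincide, $a_1=a_2$ and $a_3=a_4$. This is (B4).

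If the block is singular, then $Q=(U-W)(X-Y)+l(U+W)+l'(X+Y)-k$ with $U,X,Y,W$ affine. If exactly one of $l,l'$ vanished, one diagonal would have two base points.

For $l=l'=0$ write the equation as $(u-\sigma w)(x-\tau y)=k$, where $\sigma,\tau$ are affine with slopes $s,t$. Put $v_0=1/\ep$. Since $M_0M_{-1}$ is regular, we may take both $z_{\pm1}$ finite. Modulo $\ep^2$ the four squares around $v_0$ give
$$\tau v_{-1}=u_0+k\ep/s,\quad \sigma v_1=u_0+k\ep/t,\quad \sigma z_0=v_{-1}-k\ep,\quad \tau z_0=v_1-k\ep .$$
Comparing the two values of $z_0$ we find $\sigma\tau=\tau\sigma$ and $(s-t)(st-1)=0$. After a transposition $s=t$. Translations give (B1), and maps with a common fixed point give (B2).

For $ll'\ne0$ we normalize $l=l'=1$ and $k=0$. The curved components are $U+X=\frac12$, $Y+W=\frac12$, $U+Y=-\frac12$ and $X+W=-\frac12$. By Lemma \ref{curved}, after a scaling,
$$U=u+b_1,\quad X=\lambda x+b_2,\quad Y=\mu y+b_3,\quad W=\lambda\mu w+b_4,$$
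and the numbers $e\doteq b_4-b_1$, $f\doteq b_3-b_2$ satisfy
$$e+f=(\mu-1)(b_1+b_2-\tfrac12),\qquad e-f=(\lambda-1)(b_1+b_3+\tfrac12).$$
These imply $(\mu-\lambda)e+(1-\lambda\mu)f=(\lambda-1)(\mu-1)$. The maps $\tau_u,\tau_w,\sigma_x,\sigma_y$ at $\infty$ are given by $X-Y=-1,1$ and $U-W=-1,1$. Rule (R4) then gives the same relation with the opposite sign on the right. So, after a transposition, $\mu=1$. A translation makes $e=f=0$ and $b_1+b_3=-\frac12$. This is (B3).

\subsubsection{The pair $(s_1,s_2)$ is an edge of rank 2}

Take it horizontal. If the two pencils coincide we have (A4). Otherwise they share at most one member. The bottom and top curves contain no lines. By Lemma \ref{curved} both are supported on one graph $x=\ph u$, and each pencil has a single reducible member. So the equation is
$$\big(U(u)-U(\ph^{-1}x)\big)\big(Y(y)-Y(\ph^{-1}w)\big)=1,$$
where the poles $A$ of $U$ and $C$ of $Y$ are different. The row with $v_0=C$ has $v_1=\ph C$. If $\ph C\ne C$, its only singular factor is $M_0$. Hence $\ph C=C$, and likewise $\ph A=A$. Taking $A=0$ and $C=\infty$ gives (B5).

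\subsubsection{The pair $(s_1,s_2)$ is an edge of rank 3}

Take it to be the left edge. The right curve $AB=0$ consists of two distinct graphs, and by Lemma \ref{curved} it equals the left curve. The left curve is the section of the quadric of reducible bilinear forms by the plane spanned by $A,B,C$. As it is reducible, the plane is tangent, so $A,B,C$ have a common zero. Thus the left and right edges have base points $l=(l_1,l_2)$ and $r=(r_1,r_2)$.

Send both to $(\infty,\infty)$ by independent changes. Then $Q=(1,u,y)\,\mathbb A\,(1,x,w)^T$, with $\mathbb A$ invertible and all four quadratic terms present. The left components are $V_1:Q_w=0$ and $V_2:Q_x=0$. The right ones are $W_1:Q_y=0$ and $W_2:Q_u=0$. We regard them as M\"obius maps. Moreover,
$$Q\ \propto\ Q_yQ_w-G(u,x)\ \propto\ Q_uQ_x-G'(y,w),$$
with $G,G'$ irreducible bilinear forms. By Lemma \ref{curved} they define the same graph $\ph$. In the original coordinates $Q$ therefore factorizes as follows:
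$$
\begin{array}{ll@{\qquad}ll}
\text{on }V_1:&(x-\ph u)(w-r_2),&\text{on }W_1:&(x-\ph u)(y-l_2),\\
\text{on }V_2:&(x-r_1)(w-\ph y),&\text{on }W_2:&(u-l_1)(w-\ph y),\\
u=l_1:&(y-l_2)(w-W_2x),&x=r_1:&(y-V_2u)(w-r_2),\\
y=l_2:&(u-l_1)(w-W_1x),&w=r_2:&(y-V_1u)(x-r_1),\\
x=\ph u:&(y-V_1u)(w-W_1x).
\end{array}
$$

Let $V_1=W_2$ and $V_2=W_1$. The row with $v_0=l_2$ has $v_1=V_2u_1$ and $v_2=\ph v_1$. Its last singular factor $M_1$ has kernel $W_2v_1$. If $l_2\ne l_1$, then $M_0$ is regular and the preimage of this kernel is $\ph^{-1}W_2v_1$. This depends on $u_1$, against (R2). So $l_1=l_2$, and likewise $r_1=r_2$.

Let $V_1=W_1$, $V_2=W_2$ and $l_1\ne l_2$. In the row with $v_0=l_1$ the last singular factor is $M_0$, with kernel $l_2$. If $l_1\ne r_2$, it must cancel $M_{-1}$, which gives $l=r$. If $l_1=r_2$, the row contains $(l_2,*,l_1)$, and there is at most one other singular factor. This is $M_{-1}$ if $r_1=l_1$, or $M_{-3}$ if $r_1=l_2$, and its image is $r_2\neq l_2$. In the second case $M_{-2}$ fixes $r_2$, since $r\in V_1$, and $M_{-1}$ fixes $l_2$, since $l\in W_1$. So nothing cancels. Thus $l_1\ne l_2$ implies $l=r$, and so does $r_1\neq r_2$.

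Three cases remain.

(i) $l=(\infty,\infty)$ and $r=(0,0)$. All the $V_i,W_i$ pass through both points, so
$$Q=a\,ux+b\,yw+d\,xw+e\,uw+e'xy .$$
The bottom and top graphs are $(ee'-ab)u+de'x=0$ and $(ee'-ab)y+de\,w=0$. Hence $e=e'$, which is (B5).

(ii) $l=r$ and $V_i=W_i$. Take $l_1=\infty$ and $\chi\doteq V_1^{-1}$. Then $Q=(\chi y-u)(\chi w-x)-G(u,x)$, and $V_2=W_2$ says that $G$ is symmetric. The top graph is $G(\chi y,\chi w)=\lambda\nu-\mu^2$. This is (A5).

(iii) $l=r=(\infty,\infty)$, $V_1=W_2$ and $V_2=W_1$. Write $V_iu=c_iu+t_i$ and $Q=(y-V_1u)(w-V_2x)-G$. Then
$$G_x=c_2(V_1u-V_2u),\qquad G_u=c_1(V_2x-V_1x),$$
and equality of the mixed derivatives gives $c_1^2=c_2^2$.

If $c_1=c_2=c$, then $G=c(t_1-t_2)(x-u)+d$ and $G'\propto(t_1-t_2)(w-y)+d$. This gives (B8). If $c_1=-c_2=c$, let $(u_*,y_*)$ be the finite intersection of $V_1$ and $V_2$. Subtracting $u_*$ from $u,x$ and $y_*$ from $y,w$ we get
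$$Q=YW+cXY-cUW+c^2UX-d .$$
The graphs are $2c^2UX=d$ and $2YW=d$. So $u_*=y_*$ and $c^2=1$, which is (B9) up to a reflection.

\subsection{Shape IV}

All ranks are 3. The curve of $(s_2,s_3)$ has only lines and that of $(s_1,s_4)$ has a curved component, so these pairs are the diagonals. We can write the equation as
\begin{equation}\label{P}
w'(x'+y'-u)=x'y',
\end{equation}
where $x',y',w'$ are M\"obius functions of $x,y,w$. The curved component of each edge is the diagonal in these coordinates. By Lemma \ref{curved},
$$x'=\ph^{-1}x,\qquad y'=\psi^{-1}y,\qquad w'=(\ph\psi)^{-1}w,\qquad \ph\psi=\psi\ph .$$
The bottom curve consists of $u=\infty$, $x'=0$ and $x'=u$. The only special value of $w'$ is 0.

The row with $v_0=\psi\infty$ has $v_1=\psi u_1$ and $v_2=\ph v_1$. Its last singular factor $M_1$ has kernel $\psi0$. So the product up to $M_0$ has the image $w'=\ph^{-1}0$. A factor before $M_0$ can be singular only if $\ph0\in\{\psi\infty,\infty\}$.

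If $\psi\infty=\infty$, then $M_0$ is singular with image $w'=0$. Hence $\ph0\in\{0,\infty\}$.

If $\psi\infty\ne\infty$, then $M_0$ is regular, so $\ph0\in\{\psi\infty,\infty\}$. By (R2), $M_0$ sends a point independent of $u_1$ to $w'=\ph^{-1}0$. Eq. (\ref{P}) holds for all $x'$ only when $y'=w'\in\{u,0\}$. The first possibility gives $\ph\psi\infty=0$. The second gives $\ph0=0=\psi\infty$, and again $\ph\psi\infty=0$.

Combine these statements with their transposes. If both maps fix $\infty$, both are scalings and we have (B5). Otherwise
$$\ph\psi\infty=0,\qquad \ph0\in\{\psi\infty,\infty\},\qquad\psi0\in\{\ph\infty,\infty\}.$$
\begin{enumerate}
\item Let $\ph0=\psi\infty$ and $\psi0=\ph\infty$. Then $\ph^20=\psi^20=0$. A M\"obius map with a 2-cycle is an involution. If $\ph0=0$, then $\psi u=k/u$ and $\ph u=\pm u$, and similarly if $\psi0=0$. So we have (C5).
\item Let $\ph0=\infty$ and $\psi0=\ph\infty$, or the transpose. Then $\ph^40=0$. Unless we are in case (1), $\ph$ has order 4 and $\psi=\ph^2$. We scale to $\ph u=2-2/u$. In the variable $1-u$ we get (C6).
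\item Let $\ph0=\psi0=\infty$. Then $\ph$ has order 3 and $\psi=\ph$. We scale to $\ph u=1-1/u$. In the variable $u-1$ we get (C7).
\end{enumerate}

\subsection{Shape V}

Here and for shapes VI and VII, $U,X,Y,W$ have zeros $a,b,c,d$ and poles $A,B,C,D$.

\subsubsection{Products along the diagonals}

The equation is $UW+XY=1$. Two adjacent entries of a row are constant only if they are $(C,D)$. The singular factors with one constant entry are
$$
\begin{array}{c|cccc}
(v_j,v_{j+1})&(a,*)&(A,*)&(*,b)&(*,B)\\ \hline
\text{kernel}&Y=1/X(*)&C&C&c\\
\text{image}&D&d&W=1/U(*)&D
\end{array}
$$

Suppose that two adjacent poles coincide, say $C=D$. The factors are affine, with multiplier proportional to $X(v_{j+1})/U(v_j)$. By (R3), $U$ and $X$ have the same order at every point other than $C$. So $a=b$ and $A=B$. If $a\ne C$, rule (R2) at $v_0=a$ forces $a=c$. Turning the square upside down, $c=d$ and $c\in\{A,a\}$. So either $a=b=c=d$, or $a=C$ and $c=A$. The latter gives $\alpha u/w+\beta x/y=1$, which is in (B5).

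Suppose that adjacent poles are distinct. In a row with $v_0\notin\{C,D\}$ constant, singular factors can cancel only if $v_0=a=b=c=d$. Hence $A=D$ and $B=C$, and either $a=b=c=d$ or $(a,b)=(C,D)$. In the latter case the row through $(C,D)$ has three singular factors. The first two have image $D$ and the last two have kernel $C$, so nothing cancels.

We are left with $a=b=c=d$. Let $u=\sigma w$ and $x=\tau y$ be the graphs $UW=1$ and $XY=1$. They commute by (R4), and they act as $\sigma:D\mapsto a\mapsto A$ and $\tau:C\mapsto a\mapsto B$. Up to transposition there are three cases.
\begin{enumerate}
\item All poles coincide. The equation is $\alpha uw+\beta xy=1$ and $\alpha^2=\beta^2$. This is (A7).
\item $A=B\ne C=D$. The map $\sigma^{-1}\tau$ fixes $C$ and $a$ and commutes with $\sigma$, so it also fixes $A$. Hence $\sigma=\tau$, which gives (A8).
\item $A=D\ne B=C$. The equation is $\alpha/(uw)+\beta/((x-1)(y-1))=1$, and $\sigma\tau\infty=\tau\sigma\infty$ reads $\alpha=1-\beta$. This is (C1).
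\end{enumerate}

\subsubsection{Products along the edges}

The equation is $UX+YW=1$. If the pencils coincide we have (A4). Otherwise, by Lemma \ref{curved}, $UX=1$ and $YW=1$ are the same graph $\ph$, and $\{a,A\}\ne\{c,C\}$. The equation becomes
$$Y(\ph^{-1}w)=F(u,x)\,Y(y),\qquad F\doteq\big(1-U(u)/U(\ph^{-1}x)\big)^{-1}.$$
The function $F$ has zeros on $u=A$ and $x=\ph a$, and a pole on $x=\ph u$. We call a factor positive or negative according to the order of $F$. A positive factor has kernel $C$ and image $\ph c$. A negative one has kernel $c$ and image $\ph C$.

The constants in a row form a string, whose {\it links} are the pairs $(t,\ph t)$ with $t\in\{c,C\}$. A link is negative if $t\notin\{a,A\}$. Otherwise it is regular, with a non-constant value of $F$, and there is at most one such link. The factor before the string is positive if the string starts at $\ph a$. The factor after it is positive if it ends at $A$. So each of $a,A$ which lies outside $\{c,C\}$ gives one positive factor in some movable row.

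\smallskip
(i) {\it $\ph$ preserves $\{c,C\}$.} The finite strings are single sites, and cancellation needs $\ph a=A$ and $\ph c=C$. Taking $\ph u=1/u$ and $c=0$ we get (A6).

\smallskip
(ii) {\it $\ph$ fixes exactly one of $c,C$.} After a reflection it fixes $C$, and the factors are affine. By (R3) the link $(c,\ph c)$ is negative, and there is exactly one positive factor, next to it. It cannot precede the link, as $\ph c\ne c$. So $A=\ph c$ and $a=C$.

Now test the value $c$ in a column. The left curve contains the line $y=c$ but not $u=c$. So $c$ must be special for $x$ or $w$, that is, $c\in\{C,A,\ph A\}$. Hence $\ph A=c$. Taking $c=0$ and $\ph u=1-u$ we get (C4).

\smallskip
(iii) {\it All other cases.} All strings are finite, and one of them has a negative link. No cancellation passes through a regular link, since an image leaves such a link either non-constant or outside $\{c,C\}$. Adjacent factors of opposite signs cancel only if $\ph$ fixes $c$ or $C$. Two positive factors of this string are not adjacent. So the string is $(C,c,\ph c)$, with two negative links.

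Then $a,A\notin\{c,C\}$. As $\ph c\ne C$, their positive factors cannot cancel at a single site, so they stand at the two ends of this string. The product of the two links must then send $\ph c$ to $C$. But $Y(\ph c)\ne0,\infty$. With $v_0=C$, the value of $Y(\ph^{-1}z_2)$ is proportional to the ratio $F(v_1,v_2)/F(v_0,v_1)$, which depends on $u_2$. This case is impossible.

\subsection{Shape VI}

Consider first $UX+Y+W=0$. Suppose $A\ne C$ and take $v_0=A$. Replacing $u_1$ by another indeterminate changes $v_1$ to some $v_1'$ and leaves the factors before $M_0$ unchanged. Both products up to $M_0$ are regular. Their quotient is the translation of $W$ by $U(v_0)(X(v_1)-X(v_1'))$, which is singular. So $A=C$, and likewise $B=D$. The graph $Y+W=0$ then contains $(A,B)$. By Lemma \ref{curved} it also contains the base point $(A,b)$, which is impossible.

It remains to treat $UW+X+Y=0$. If $C=D$, the factors are affine with multiplier proportional to $1/U(v_j)$, and (R3) fails at $a$ or at $A$. So adjacent poles are distinct. The factor $(*,B)$ has image $D$. The factors $(A,*)$ and $(a,*)$ have kernel $C$ and a non-constant kernel respectively. Hence $a,A,B\in\{C,D\}$. By symmetry $A=D$ and $a=d=B=C$, so the equation is
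$$1/(uw)+\beta x+\gamma y+\kappa=0 .$$
Put $v_0=1/\ep$ and take $z_{-1}$ generic. Modulo $\ep^2$ we have $v_1=-\ep/(\gamma u_0)$ and $z_0=-\ep/(\beta v_{-1})$. For $z_2$ to be finite, $z_1$ must have a pole, so $\beta v_1+\gamma z_0+\kappa=O(\ep^2)$. Thus $\kappa=0$. Then $v_{-1}=-\beta u_0/\gamma+O(\ep)$, and we get $\beta^3=\gamma^3$. This is (C2).

\subsection{Shape VII}

The equation is $U+X+Y+W=0$. Every singular factor has kernel $C$ and image $D$.

Let $C=D$, so that $W=\lambda Y+{\rm const}$. If also $A=B=C$, we have (A1). Otherwise the poles of $U$ and $X$ must cancel at a single site. This gives $X=\lambda U+{\rm const}$, and the equation is the transpose of (A4).

If adjacent poles are distinct, (R2) gives $A=D$ and $B=C$. The equation is
$$\alpha u+\delta w+\beta/x+\gamma/y+\kappa=0 .$$
In the row through $(0,\infty)$ the middle factor must send $\infty$ to $0$, so $\kappa=0$. With $v_0=\ep$ the leading terms are
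$$v_1=-\frac{\gamma}{\delta\ep},\qquad z_0=-\frac{\beta}{\delta\ep},\qquad z_1=\Big(\frac\beta\gamma+\frac\gamma\beta-\frac\alpha\delta\Big)\ep .$$
For $z_2$ to be finite we need $z_1=\delta\ep/\alpha+O(\ep^2)$. So $\delta/\alpha=(\gamma/\beta)^{\pm1}$, which is (B10) or its transpose.

\subsection{Shape VIII}

The equation is $UXYW=1$. Let $\delta_1,\dots,\delta_4$ be the divisors of $U,X,Y,W$, and let $S_1,\dots,S_4$ be their two-point supports. The constants in a row form a string with $\delta_3(v_j)=-\delta_4(v_{j+1})\ne0$. The factor $M_j$ has the form
$$Y(z_j)\,W(z_{j+1})=({\rm unit})\cdot\ep^{-o_j},\qquad o_j\doteq\delta_1(v_j)+\delta_2(v_{j+1}).$$
For $o_j>0$ its kernel and image are the poles of $Y$ and $W$. For $o_j<0$ they are the zeros. We list the orders $o_j$ of a string starting from the factor before it.

A point $t\in S_1$ outside $S_3\cup S_4$ is a string by itself. By (R2) it lies in $S_2$, and there is a point $s\in S_3\cap S_4$ with
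\begin{equation}\label{single}
\delta_3(s)=-\delta_1(t),\qquad \delta_4(s)=-\delta_2(t).
\end{equation}
So every vertex of the graph with edges $S_1,\dots,S_4$ has degree at least two. The graph is a quadruple edge, two double edges, a triangle with one edge doubled, or a 4-cycle. A quadruple edge gives (A2).

\subsubsection{Two double edges}

If $S_1=S_2\ne S_3=S_4$, eq. (\ref{single}) gives $\delta_2=\pm\delta_1$ and $\delta_4=\pm\delta_3$ with the same sign. This is the transpose of (A4). So we may assume $S_1=S_4=\{0,\infty\}$ and $S_2=S_3$.

If the supports are disjoint, the equation has the form (B13) with some $\kappa$. The strings $(c,\infty)$ and $(1,0)$ have orders $(\theta,0,-\rho)$ and $(-\theta,0,\rho)$. The middle factor must send the image to the kernel. This gives respectively
$$\kappa=c^{1+(3\rho-\theta)/2},\qquad \kappa=c^{1+(3\theta-\rho)/2},$$
which are the stated conditions.

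If the supports meet, the equation is $u^\rho w(x-1)^\theta(y-1)^{\sigma}=\kappa$.

For $\sigma=-1$ the factors are affine and the string $(1,0)$ has orders $(\theta,0,\rho)$. So $\theta=-\rho$. If $\rho=-1$ we have (B11). If $\rho=1$ the middle factor must send 0 to 1, so $\kappa=1$. In the variable $u/(u-1)$ this is (A9) with $a=b=1$.

For $\sigma=1$ the string $(1,\infty,0)$ has orders $(\theta,-\theta,-\rho,\rho)$. Only two adjacent positive factors can cancel. So $\theta=\rho=-1$, which is the transpose of (B11).

\subsubsection{A triangle}

Let $S_3=S_4=\{0,\infty\}$. By eq. (\ref{single}) we may take
$$\delta_1=[0]-[1],\quad\delta_2=\sigma([\infty]-[1]),\quad\delta_3=\eta([0]-[\infty]),\quad\delta_4=\sigma\delta_3,$$
with signs $\sigma,\eta$. We test the columns, which exchanges the indices 2 and 3. For $\eta=1$ the string $(1,0)$ has orders $(0,0,1)$. For $\eta=-1$ the string $(1,\infty,0)$ has orders $(0,0,-1,1)$. Cancellation would need the zero of $W$ to be the pole of $X$, whereas $\delta_2(\infty)=\delta_4(\infty)$. Both cases are impossible.

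So we may assume $S_1=S_4$, and the equation is
$$u^\rho\,w\,\Big(\frac{x}{x-1}\Big)^{\theta}(y-1)^\sigma=\kappa .$$
For $\sigma=-1$ the string $(1,0)$ has orders $(-\theta,\theta,\rho)$. The determinant of the product has odd order, so the product is singular.

For $\sigma=1$ the string $(1,\infty,0)$ has orders $(-\theta,0,\theta-\rho,\rho)$. If $\theta=-\rho$, the last two factors do not cancel. Their product has a determinant of order 3, which the first factor cannot compensate. So $\theta=\rho$. The third factor is then $w(y-1)=\lambda$ with $\lambda$ non-constant, and the only constants it produces from constants are $0$ and $\infty$. The last kernel must therefore be $\infty$, so $\rho=1$. The second factor must send 0 to 1, so $\kappa=-1$. This is (C3).

\subsubsection{A 4-cycle}

Let $S_1\cap S_4=\emptyset$. Then eq. (\ref{single}) and its transpose give
$$\delta_1=[p]-[q],\quad\delta_2=[q]-[r],\quad\delta_3=[s]-[p],\quad\delta_4=[r]-[s].$$
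With $p=0$ and $r=\infty$ this is (A3).

Otherwise we may assume $S_1=\{0,a\}$, $S_3=\{a,\infty\}$, $S_2=\{\infty,b\}$ and $S_4=\{b,0\}$. The transpose of eq. (\ref{single}) at $t=a$ brings the equation to the form
$$(1-x/b)(1-b/w)^\eta=\kappa\,(1-a/u)(1-y/a)^\eta,\qquad\eta=\pm1 .$$
The string $(\infty,0)$ has orders $(-1,0,1)$. Its middle factor must send $b$ to $a$ if $\eta=1$, and $0$ to $\infty$ if $\eta=-1$. In both cases $\kappa=1$, and we get (B12) and (A9).

This completes the proof of Theorem \ref{main}. \qed

\section{The equations of the list}\label{S5}

\subsection{Relations with known equations}

Eq. (A2) is linear in $\log u$. Eq. (A3) contains the equation of Hietarinta \cite{H}. It is solved by $u=h_{n+1,m}/h_{n,m}$, where
$$h_{n+1,m+1}+a\,h_{n,m+1}=c^n(h_{n+1,m}+b\,h_{n,m}).$$
Eq. (A4) has the first integral $\gamma^{-m}(f(u,x))$.

For (A5)--(A8) put $t\doteq u_{n,m+2}$, and let $\ell$ be the denominator of $\chi$. Consider respectively
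\begin{gather*}
\frac{\chi(t)-y}{\ell(y)\,(\chi(y)-(1-\lambda)u+\mu)},\qquad \frac{t\,(ay-1)(au-1)}{u-a},\\
\frac{t\mp u}{y},\qquad \frac{t}{y(t-1)}-\frac{u(y-1)+c}{y}+\frac c2 .
\end{gather*}
Under $n\mapsto n+1$ the first two are inverted up to a constant factor, and the last two are multiplied by $\pm1$. For (A9), the function
$$\frac{(u_0u_1-ab)(u_1u_2-ab)}{u_1(u_0-a)(u_2-b)}$$
is multiplied by $a/b$ under $m\mapsto m+1$. So all these equations have first integrals.

Eq. (B1) is the lpKdV equation and (B4) is H3. Eqs. (B2) and (B3) are H1 and H2 with variable lattice parameters, for the fields $c^mu_{n,m}$ and $c^nu_{n,m}$. The family (B5) appears in ref. \cite{HV}, and (B9) in refs. \cite{GY,GMY}. Eqs. (B6) and (B10) contain Hirota's sine-Gordon and KdV equations \cite{Hirota}. Eq. (B11) contains the equation of ref. \cite{LY2} and the series of ref. \cite{GY2}, and (B13) contains the modified KdV equation of ref. \cite{RGSW}. Up to a scaling and a reflection, (B12) is satisfied by $h_{n,m}h_{n,m+1}$, where $h$ solves (B10).

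Eq. (C1) is Adler's discrete Tzitzeica equation \cite{Adler}. Eq. (C2) with $c=1$ is the equation of ref. \cite{MX}. If $h$ solves it, then $-h_{n,m+1}/h_{n+1,m}$ solves (C3). The equations studied by Scimiterna, Hay and Levi \cite{SHL} include (C4) and members of (C5).

\subsection{Two further equations}

We have not found (C6) or (C7) in the literature. To construct their symmetries we use two Miura maps into the same lattice, a device taken from ref. \cite{LY2}.

For (C7), drop the index $m$, write $u_n=f_{n-1}/f_n$, and define
$$G_n\doteq f_{n-1}+f_n+f_{n+1},\qquad F_n\doteq G_n+f_{n+2},\qquad S_n\doteq\frac{G_{n-2}\,G_{n-1}\,G_n\,G_{n+1}}{F_{n-2}\,F_{n-1}\,F_n}.$$
The flow $\dot f_n=S_{n+1}-S_n$ induces
\begin{equation}\label{K3}
\dot u_n=u_n\left(\frac{S_n-S_{n-1}}{f_{n-1}}-\frac{S_{n+1}-S_n}{f_n}\right).
\end{equation}
The right hand side is a rational function of $u_{n-3},\dots,u_{n+3}$ which depends on both extreme variables.

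\begin{theorem}\label{new}
The flow (\ref{K3}), and the same flow in the $m$-direction, are generalized symmetries of eq. (C7).
\end{theorem}

\begin{proof}
Put $b_n\doteq G_n/F_n$ and $\pi_n\doteq b_nb_{n+1}b_{n+2}$, so that $S_{n+2}=\pi_nG_{n+3}$. We have
$$\dot G_n=S_{n+2}-S_{n-1},\qquad \dot F_n=S_{n+3}-S_{n-1},\qquad G_{n+3}-b_{n+3}G_{n+4}=b_{n+3}(F_n-G_n).$$
These give a modified Bogoyavlensky lattice,
\begin{equation}\label{Bog}
\dot b_n=b_n(1-b_n)(b_{n+1}b_{n+2}b_{n+3}-b_{n-1}b_{n-2}b_{n-3}).
\end{equation}
The reflection of $n$, together with time reversal, preserves both flows. Hence $\tilde b_n\doteq G_{n+1}/F_n$ also satisfies eq. (\ref{Bog}).

Let $Q_n$ be the left hand side of (C7) at $(u_n,u_{n+1},v_n,v_{n+1})$. Then
$$\frac{Q_{n+1}-u_{n+2}v_{n+2}Q_n}{v_nv_{n+1}v_{n+2}}=\frac{1+v_{n+2}+v_{n+1}v_{n+2}}{v_nv_{n+1}v_{n+2}}-u_{n+2}(1+u_{n+1}+u_nu_{n+1}).$$
The two terms on the right are $\tilde b_n/(1-\tilde b_n)$ for $v$ and $b_n/(1-b_n)$ for $u$. On solutions they are equal for all $n$, and by eq. (\ref{Bog}) so are their time derivatives. Therefore the restrictions $R_n$ of $\dot Q_n$ to solutions satisfy
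$$R_{n+1}=u_{n+2}v_{n+2}R_n .$$

Suppose that $R_n\neq0$. Take orders along the divisor $u_0=0$, in the free coordinates $u_j,v_0$. The maps $v_j\mapsto v_{j+1}$ remain invertible there, so every $v_j$ has order zero. For large $|n|$ so has $R_n$, which is a function of $v_n$ and of the $u_j$ near $n$. But the recurrence raises the order by exactly one between the two ends. So $R_n=0$. The other direction follows by transposition.
\end{proof}

The same argument gives a second order symmetry of (C6) in the $m$-direction. In each column put $u_{n,m}=f_m/f_{m+1}$, $G_m\doteq f_m+f_{m+2}$, $F_m\doteq f_m-f_{m+3}$, and
$$\dot f_m=(-1)^n\,\frac{G_{m-2}\,G_{m-1}\,G_m}{F_{m-2}\,F_{m-1}} .$$
The two Miura maps are now $G_m/F_m$ in column $n$ and $-G_{m+1}/F_m$ in column $n+1$. Both satisfy
$$\dot b_m=(-1)^{n+1}b_m(1-b_m)(b_{m+1}b_{m+2}-b_{m-1}b_{m-2}).$$

\section{Concluding remarks}\label{S6}

We have shown that a generalized symmetry of any order imposes a finite condition on two adjacent strips of squares. In the four directions this condition leaves only the equations of Theorem \ref{main}. A search at higher order therefore cannot produce an autonomous multi-affine equation outside them, even if non-autonomous or transcendental symmetries are allowed.

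Theorem \ref{main} gives necessary forms, and the families may overlap. We have not determined, in each family, the parameter values for which local symmetries exist in all four directions. The series of ref. \cite{GY2} suggests that twisting parameters, such as $c$ in (B11), must then be roots of unity. For type Q we have given the matching condition without listing its solutions. For (C6) we have constructed a symmetry along one axis only.

It would be interesting to find Lax pairs for (C6) and (C7). Also, eq. (\ref{tri}) does not use the multi-affine form of $Q$, so it may be a starting point for the classification of general analytic quad equations.

\begin{thebibliography}{99}

\bibitem{Adler} V.E. Adler, On a discrete analog of the Tzitzeica equation, arXiv:1103.5139.

\bibitem{ABS} V.E. Adler, A.I. Bobenko and Yu.B. Suris, Classification of integrable equations on quad-graphs. The consistency approach, {\it Comm. Math. Phys.} {\bf 233} (2003) 513--543.

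\bibitem{ABS2} V.E. Adler, A.I. Bobenko and Yu.B. Suris, Discrete nonlinear hyperbolic equations. Classification of integrable cases, arXiv:0705.1663.

\bibitem{Boll} R. Boll, Classification of 3D consistent quad-equations, {\it J. Nonlinear Math. Phys.} {\bf 18} (2011) 337--365.

\bibitem{GGY} R.N. Garifullin, G. Gubbiotti and R.I. Yamilov, Integrable discrete autonomous quad-equations admitting, as generalized symmetries, known five-point differential-difference equations, arXiv:1810.11184.

\bibitem{GGH} R.N. Garifullin, E.V. Gudkova and I.T. Habibullin, Method for searching higher symmetries for quad-graph equations, {\it J. Phys. A} {\bf 44} (2011) 325202.

\bibitem{GMY} R.N. Garifullin, A.V. Mikhailov and R.I. Yamilov, Discrete equation on a square lattice with a nonstandard structure of generalized symmetries, {\it Theor. Math. Phys.} {\bf 180} (2014) 765.

\bibitem{GY} R.N. Garifullin and R.I. Yamilov, Generalized symmetry classification of discrete equations of a class depending on twelve parameters, {\it J. Phys. A} {\bf 45} (2012) 345205.

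\bibitem{GY2} R.N. Garifullin and R.I. Yamilov, An unusual series of autonomous discrete integrable equations on a square lattice, {\it Theor. Math. Phys.} {\bf 200} (2019) 966.

\bibitem{GRP} B. Grammaticos, A. Ramani and V. Papageorgiou, Do integrable mappings have the Painlev\'e property?, {\it Phys. Rev. Lett.} {\bf 67} (1991) 1825--1828.

\bibitem{H} J. Hietarinta, A new two-dimensional lattice model that is `consistent around a cube', {\it J. Phys. A} {\bf 37} (2004) L67.

\bibitem{HV} J. Hietarinta and C. Viallet, Searching for integrable lattice maps using factorization, {\it J. Phys. A} {\bf 40} (2007) 12629.

\bibitem{Hirota} R. Hirota, Nonlinear partial difference equations I and III, {\it J. Phys. Soc. Japan} {\bf 43} (1977) 1424 and 2079.

\bibitem{LP} D. Levi and M. Petrera, Continuous symmetries of the lattice potential KdV equation, arXiv:math-ph/0701079.

\bibitem{LY} D. Levi and R.I. Yamilov, The generalized symmetry method for discrete equations, arXiv:0902.4421; Generalized symmetry integrability test for discrete equations on the square lattice, {\it J. Phys. A} {\bf 44} (2011) 145207.

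\bibitem{LY2} D. Levi and R.I. Yamilov, On a nonlinear integrable difference equation on the square, arXiv:0902.2126.

\bibitem{MWX} A.V. Mikhailov, J.P. Wang and P. Xenitidis, Recursion operators, conservation laws and integrability conditions for difference equations, arXiv:1004.5346.

\bibitem{MX} A.V. Mikhailov and P. Xenitidis, Second order integrability conditions for difference equations. An integrable equation, arXiv:1305.4347.

\bibitem{RGSW} A. Ramani, B. Grammaticos, J. Satsuma and R. Willox, On two (not so) new integrable partial difference equations, {\it J. Phys. A} {\bf 42} (2009) 282002.

\bibitem{SHL} C. Scimiterna, M. Hay and D. Levi, On the integrability of a new lattice equation found by multiple scale analysis, arXiv:1401.5691.

\end{thebibliography}

\end{document}
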